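\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Beurling's sampling theorem with derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider functions of $d$ variables with spectrum in a symmetric convex body $K$, sampled together with their derivatives of order less than $m$. Sampling is stable whenever every point lies within distance $m$ of a node, in the norm polar to $K$. For no $K$ can this radius be replaced by $(1+\varepsilon)m$, once $m$ and $d$ are large. This gives the sharp constant in a problem of Adcock, Gataric and Hansen. We also obtain the best possible density condition for sampling on separated sets when $K$ is a box, and the sharp constant in the separation condition for interpolation when $K$ is a ball.
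\end{abstract}

\maketitle

\section{Introduction and main results}

Beurling \cite{Beu} proved that a function with spectrum in the unit ball of $\R^d$ is stably determined by its values on any set with covering radius less than $\pi/2$. The constant is sharp in every dimension. The theorem extends to all symmetric convex spectra, see Benedetto--Wu \cite{BW} and Olevskii--Ulanovskii \cite{OU}.

Suppose now that all the derivatives of order less than $m$ are known at each node. On the line, the admissible covering radius grows to the Nyquist value $\pi m/2$. In several variables, necessary density conditions were given by Gr\"ochenig and Razafinjatovo \cite{GR}, and sufficient conditions by Adcock, Gataric and Hansen \cite{AGH}. For the unit ball, the radius obtained in \cite{AGH} is asymptotic to $m/e$ when $d$ is fixed, and to $0.278\ldots m$ if it is required to work in all dimensions. In \cite[Section 3.1]{AGH} it is left as an open problem to find sharp results of Beurling's type for sampling with derivatives.

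We show that the best constant in a condition of this form, valid for all $m$ and $d$, is $1$. In particular, the Nyquist constant $\pi/2$ does not survive in several variables.

\subsection{Covering conditions}
Let $K\subset\R^d$ be a convex body symmetric about $0$. Set $\|x\|=\max_{\xi\in K}x\cdot\xi$, and let $K^\circ$ be the unit ball of this norm. The Bernstein space $B_K$ consists of the bounded functions with spectrum in $K$. They are entire and satisfy
\[
|f(x+iy)|\le\|f\|_\infty e^{\|y\|},\qquad x,y\in\R^d.
\]
The Paley--Wiener space is $PW_K=B_K\cap L^2(\R^d)$. The covering radius of $\Lambda\subset\R^d$ is
\[
\delta_K(\Lambda)=\sup_{x\in\R^d}\inf_{\lambda\in\Lambda}\|x-\lambda\|.
\]
A divisor $X=\{(\lambda,m_\lambda)\}_{\lambda\in\Lambda}$ assigns a positive integer to each point of $\Lambda$. Put
\[
N_\lambda=\{f\in B_K:\partial^\alpha f(\lambda)=0\text{ for }|\alpha|<m_\lambda\}.
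\]

\begin{definition*}
We call $X$ \emph{sampling} for $B_K$ if, for some $C$,
\begin{equation}\label{samp}
\|f\|_\infty\le C\sup_{\lambda\in\Lambda}\|f\|_{B_K/N_\lambda},\qquad f\in B_K.
\end{equation}
\end{definition*}

The quotients are finite-dimensional, and translations are isometries. Hence, for bounded multiplicities, $\|f\|_{B_K/N_\lambda}$ is uniformly comparable to $\max_{|\alpha|<m_\lambda}|\partial^\alpha f(\lambda)|$, and \eqref{samp} is the usual sampling inequality.

\begin{theorem}\label{suff}
There is an absolute constant $c>0$ such that the following holds for all $d$ and $K$, with $R_m=m+cm^{1/3}$.
\begin{itemize}
\item[(a)] If $\bigcup_{\lambda\in\Lambda}(\lambda+R_{m_\lambda}K^\circ)=\R^d$, then \eqref{samp} holds with an absolute constant $C$. The multiplicities need not be bounded.
\item[(b)] Let $\delta<R_m$, let $\Lambda$ be countable, and let $(V_\lambda)_{\lambda\in\Lambda}$ be a measurable partition of $\R^d$ with $V_\lambda\subset\lambda+\delta K^\circ$. Set
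$\mu_{\lambda,\alpha}=\frac1{\alpha!}\int_{V_\lambda}(x-\lambda)^{2\alpha}dx$. Then
\[
\|f\|_2^2\asymp\sum_{\lambda\in\Lambda}\sum_{|\alpha|<m}\mu_{\lambda,\alpha}|\partial^\alpha f(\lambda)|^2,\qquad f\in PW_K,
\]
with constants depending only on $K$, $m$ and $\delta$.
\end{itemize}
\end{theorem}

For the Voronoi partition these are the weights of \cite{AGH}, and they can be omitted if $\Lambda$ is separated. Unlike \cite{AGH}, we do not compute the frame bounds.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(a)] For every $\varepsilon>0$ there is $N$ with the following property. If $m,d\ge N$ and $K\subset\R^d$ is any symmetric convex body, then some nonzero $f\in PW_K$ vanishes to order $m$ on a separated set $\Lambda$ with $\delta_K(\Lambda)<(1+\varepsilon)m$.
\item[(b)] If $K$ is the Euclidean unit ball, $m\ge1$ and $2\le n\le d$, then such $f$ and $\Lambda$ exist with $\delta_K(\Lambda)<(6n^3)^{1/n}(m+n/2)$.
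\end{itemize}
\end{theorem}

Let $\rho_m(K)$ be the largest number such that every $\Lambda$ with $\delta_K(\Lambda)<\rho_m(K)$, taken with multiplicity $m$, is sampling for $B_K$.

\begin{corollary}\label{cor}
We always have $\rho_m(K)>m$, and $\rho_m(K)/m\to1$ as $\min(m,d)\to\infty$, uniformly in $K$. Moreover, for an absolute constant $C$,
\[
m+cm^{1/3}\le\inf_{d,K}\rho_m(K)\le m+C\sqrt{m\log m},\qquad m\ge2.
\]
\end{corollary}

\begin{remark}
We have $\rho_m(K)=\pi m/2$ if $m=1$ or $d=1$, but this fails already for the disc and $m=3$. Let $u_0,u_1,u_2\in\R^2$ be unit vectors with sum $0$. The function $\sum_j\sin(u_j\cdot x)$ vanishes to order $3$ on the lattice $\{x:u_j\cdot x\in2\pi\Z\text{ for all }j\}$, whose covering radius is $4\pi/3<3\pi/2$. We do not determine the individual numbers $\rho_m(K)$ for $m,d\ge2$.
\end{remark}

\subsection{Density conditions}
For $d\ge2$, density alone cannot guarantee sampling. Combined with separation it does, and here we get a condition which is best possible in each fixed dimension. Write $|x|$ for the Euclidean norm and $\omega_d$ for the volume of its unit ball, and set
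\[
n_X(x,r)=\sum_{|\lambda-x|\le r}m_\lambda,\qquad
D^-(X)=\liminf_{r\to\infty}\inf_{x\in\R^d}\frac{n_X(x,r)}{\omega_dr^d}.
\]

\begin{theorem}\label{dens}
Let $K=\prod_{j=1}^d[-\sigma_j,\sigma_j]$ and $h>0$. Suppose that $\max_j|\lambda_j-\lambda_j'|\ge h$ for distinct $\lambda,\lambda'\in\Lambda$.
\begin{itemize}
\item[(a)] The divisor $X$ is sampling for $B_K$ provided that
\[
D^-(X)>\frac{\sigma_1+\dots+\sigma_d}{\pi h^{d-1}}.
\]
\item[(b)] For no $K$ and $h$ can the right hand side be decreased.
\end{itemize}
\end{theorem}

Uniqueness theorems in which the admissible type is proportional to $h^{d-1}$ times the density go back to Ronkin \cite{Ron} and Berndtsson \cite{Ber}. The point here is the exact constant, with multiplicities. For polynomials and subsets of a grid, the corresponding count is the Schwartz--Zippel lemma with multiplicities, see \cite{DKSS}.

\subsection{Interpolation}
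We call $\Lambda$ \emph{interpolating of order $m$} for $PW_K$ if every square summable family $(v_{\lambda,\alpha})_{\lambda\in\Lambda,|\alpha|<m}$ has the form $(\partial^\alpha f(\lambda))$ with $f\in PW_K$. For the ball and $m=1$, the critical separation grows linearly with $d$ \cite{OU}. For large $m$, the one-dimensional constant turns out to be correct in every dimension.

\begin{theorem}\label{int}
Let $K$ be the Euclidean unit ball of $\R^d$.
\begin{itemize}
\item[(a)] If $\inf_{\lambda\ne\lambda'}|\lambda-\lambda'|>\pi(m+d-1)$, then $\Lambda$ is interpolating of order $m$ for $PW_K$.
\item[(b)] No separation smaller than $\pi m$ is sufficient.
\end{itemize}
\end{theorem}

Section~\ref{s2} contains the one-variable estimates. Theorems~\ref{suff} and \ref{sharp} are proved in Sections~\ref{s3} and \ref{s4}. Section~\ref{s5} deals with zero divisors and Theorem~\ref{dens}, and Section~\ref{s6} with Theorem~\ref{int}.

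A few words about the methods and their origin. A zero of order $m$ keeps a function below a fixed fraction of its norm on a ball of radius $R_m$. The use of quotient norms, and the passage from such a local estimate to sampling by a covering, are taken from Borichev, Hartmann, Kellay and Massaneda \cite{BHKM}, who work in the Fock space. Restriction to lines and the passage from $L^\infty$ to $L^2$ are as in \cite{OU}. The examples combine a dimension count with Rogers' covering argument \cite{Rog} and Dvoretzky's theorem \cite{Dv}. Theorems~\ref{dens} and \ref{int} use the tubes in $\C^d$ over disjoint neighbourhoods of the nodes. In the first case we count complex zeros in these tubes. In the second we construct in them an explicit plurisubharmonic weight for H\"ormander's $\bar\partial$-method.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions and points involved, and $A\asymp B$ if $A\lesssim B\lesssim A$. Zeros are counted with multiplicity, and ``to order $m$'' means to order at least $m$.

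\section{Estimates in one variable}\label{s2}

For $a>0$ let $\Omega_a=\C\setminus\{t\in\R:|t|\ge a\}$. Let $s_a(z)=\sqrt{a^2-z^2}$ be the branch in $\Omega_a$ with positive real part. For $z=x+iy$ we have $2(\Re s_a)^2=|a^2-z^2|+a^2-x^2+y^2$, so that
\begin{equation}\label{res}
\max(y^2,a^2-x^2+y^2)\le(\Re s_a(z))^2\le a^2+y^2.
\end{equation}
The function $q_a(z)=z/(a+s_a(z))$ maps $\Omega_a$ conformally onto the unit disc, with inverse $q\mapsto2aq/(1+q^2)$. By \eqref{res},
\begin{equation}\label{bd}
|g(z)|\le e^{\sigma|y|}\ \text{ on }\C\quad\Longrightarrow\quad|ge^{-\sigma s_a}|\le1\ \text{ on }\Omega_a.
\end{equation}

\begin{lemma}\label{loc}
There are absolute constants $c>0$ and $\theta\in[1/2,1)$ with the following property. If $g$ is entire, $|g(z)|\le e^{|y|}$, and $g$ vanishes to order $m\ge1$ at $0$, then $|g(x)|\le\theta$ for real $x$ with $|x|\le m+cm^{1/3}$.
\end{lemma}

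\begin{proof}
By \eqref{bd} and the Schwarz lemma, $|g|\le|e^{s_m}||q_m|^m$ in $\Omega_m$. (This is the majorant in Kapteyn's inequality for Bessel functions \cite[\S8.7]{W}; see \cite{LSV} for related bounds for polynomials.) Put $w=s_m(z)/m$. Then $q_m^2=(1-w)/(1+w)$, and hence
\begin{equation}\label{kap}
\log|g(z)|\le-m\Re\Bigl(\frac{w^3}3+\frac{w^5}5+\cdots\Bigr)\qquad\text{if }|w|<1.
\end{equation}

Set $G(s)=g(m+sm^{1/3}/4)$. For complex $|s|\le1$, the corresponding $w$ satisfies $|w|^2\le\frac9{16}m^{-2/3}$. The right hand side of \eqref{kap} is then at most $m|w|^3/(3(1-|w|^2))\le9/28$. Thus $|G|\le2$ in the unit disc, and $|G''(s)|\le16$ for $|s|\le1/2$. At a real point $x=m-tm^{1/3}/4\in[0,m)$ we have $w^2\ge1-x/m$, and \eqref{kap} gives
\begin{equation}\label{left}
|G(-t)|\le\exp(-t^{3/2}/24).
\end{equation}

Fix $\tau\in(0,1/6)$ so small that
\[
\eta:=1-\exp(-\tau^{3/2}/24)-64\tau^2>0.
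\]
For $-\tau\le s\le\tau$, an estimate of the second difference yields
\[
2|G(s)|\le|G(s-2\tau)|+|G(s+2\tau)|+16(2\tau)^2\le2-\eta.
\]
Here we used \eqref{left} for the first term, and $|g|\le1$ on $\R$ for the second. Together with \eqref{left} for $t\ge\tau$, this proves the lemma for $x\ge0$, with $c=\tau/4$ and $\theta=1-\eta/2$. For $x<0$, consider $g(-z)$.
\end{proof}

The next two inequalities of Jensen type will be used in Section~\ref{s5}. Put $\Psi_a(z)=\Re s_a(z)-|y|$ in $\Omega_a$, and $\Psi_a=0$ on the slits.

\begin{lemma}\label{jen}
Let $g\not\equiv0$ be entire, with $|g(z)|\le e^{\sigma|y|}$. Then
\begin{itemize}
\item[(a)] $\displaystyle\int_{|t|\ge1}\log\frac1{|g(t)|}\,\frac{dt}{t^2}\le\pi\Bigl(\sigma+\log\frac1{|g(0)|}\Bigr)$;
\item[(b)] $\displaystyle\sum_{g(\zeta)=0}\Psi_a(\zeta)\le\frac{\sigma a^2}2+\frac1\pi\int_{-a}^a\log\frac1{|g(t)|}\,dt$ for every $a>0$.
\end{itemize}
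\end{lemma}

\begin{proof}
The harmonic measure of $\Omega_1$ at $0$ is $dt/(\pi|t|\sqrt{t^2-1})$, both sides of the slits being counted. It dominates $dt/(\pi t^2)$. Thus (a) follows from Jensen's inequality for the bounded function $ge^{-\sigma s_1}$.

Let $G_a$ be the Green function of $\Omega_a$. The function $\Psi_a$ is continuous and vanishes on the slits, and $0\le\Psi_a\le a$ by \eqref{res}. Its Laplacian in $\Omega_a$ is $-2$ times the length measure on $(-a,a)$. By the Riesz decomposition, $\pi\Psi_a(\zeta)=\int_{-a}^aG_a(t,\zeta)\,dt$. On the other hand, dividing the function in \eqref{bd} by its Blaschke product we get
\[
\sum_{\zeta\in\Omega_a,\ g(\zeta)=0}G_a(t,\zeta)\le\sigma\sqrt{a^2-t^2}+\log\frac1{|g(t)|},\qquad-a<t<a.
\]
Integration in $t$ gives (b).
\end{proof}

\section{Proof of Theorem~\ref{suff}}\label{s3}

\subsection{The uniform norm}
Let $c,\theta$ be as in Lemma~\ref{loc}. Let $F\in N_\lambda$, $F\ne0$, and $\|v\|=1$. The lemma applies to $t\mapsto F(\lambda+tv)/\|F\|_\infty$. Hence $|F|\le\theta\|F\|_\infty$ on $\lambda+R_{m_\lambda}K^\circ$.

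Given $f\in B_K$, write $f=F+(f-F)$ and take the infimum over $F\in N_\lambda$. We obtain
\begin{equation}\label{contr}
|f(x)|\le\theta\|f\|_\infty+2\|f\|_{B_K/N_\lambda},\qquad\|x-\lambda\|\le R_{m_\lambda}.
\end{equation}
If these balls cover $\R^d$, then \eqref{samp} holds with $C=2/(1-\theta)$.

\subsection{The Hilbert space norm}
Choose $\kappa>1$ with $\kappa\delta\le R_m$. For a smooth function $F$ define
\[
JF(x)=\sum_{|\alpha|<m}\frac{|\partial^\alpha F(\lambda)|\,|(x-\lambda)^\alpha|}{\alpha!},\qquad x\in V_\lambda.
\]
The sum in part (b) is comparable to $\|Jf\|_2^2$. Since $f\in PW_K$ is reproduced by convolution with a fixed Schwartz function, we have $Jf\lesssim|f|*(1+|\cdot|)^{-d-1}$. Therefore $\|Jf\|_2\lesssim\|f\|_2$.

For the opposite inequality, we first show that
\begin{equation}\label{point}
|F(x)|\le\theta\|F\|_\infty+C_mJF(x),\qquad F\in B_{\kappa K},\ x\in\R^d.
\end{equation}
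Let $x\in V_\lambda$; we may assume that $x\ne\lambda$. Put $r=\kappa\|x-\lambda\|\le R_m$ and $g(t)=F(\lambda+t(x-\lambda)/r)$. Then $g\in B_{[-1,1]}$, $g(r)=F(x)$, and
\[
\sum_{j<m}|g^{(j)}(0)|\frac{r^j}{j!}\le JF(x).
\]
If $r\le1/2$, Taylor's formula and Bernstein's inequality give $|g(r)|\le JF(x)+\|F\|_\infty/2$. If $r>1/2$, then $\max_{j<m}|g^{(j)}(0)|\lesssim JF(x)$, and we apply the one-dimensional case of \eqref{contr} to $g$. This proves \eqref{point}.

By Bernstein's inequality, $|F|\ge\frac{1+\theta}2\|F\|_\infty$ on some ball whose radius does not depend on $F$. On this ball \eqref{point} gives $\|F\|_\infty\lesssim JF$. Hence $\|F\|_\infty\lesssim\|JF\|_2$.

Now take a Schwartz function $\varphi$ with spectrum in $(\kappa-1)K$ and $\varphi(0)=1$. For $f\in PW_K$ and $u\in\R^d$, the function $F=f\varphi(\cdot-u)$ belongs to $B_{\kappa K}$. By the Leibniz rule, $JF(x)\lesssim Jf(x)(1+|x-u|)^{-d}$. Therefore
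\[
|f(u)|^2\le\|F\|_\infty^2\lesssim\int_{\R^d}\frac{(Jf(x))^2}{(1+|x-u|)^{2d}}\,dx.
\]
Integrating in $u$ we get $\|f\|_2\lesssim\|Jf\|_2$. \qed

\section{Proof of Theorem~\ref{sharp}}\label{s4}

Denote by $Z_m(f)$ the set of real points where $f$ vanishes to order $m$.

\subsection{A periodic example}

\begin{proposition}\label{per}
Let $n\ge2$ and $m\ge1$. There is a nonzero trigonometric polynomial $P$ on $\R^n$, with spectrum in the Euclidean unit ball, such that the Euclidean covering radius of $Z_m(P)$ is less than $(6n^3)^{1/n}(m+n/2)$.
\end{proposition}

\begin{proof}
We begin with Rogers' construction. Let $T=\R^n/L\Z^n$ with $L$ large, and put $V=L^n/\omega_n$. A maximal $(1/n)$-separated set $E\subset T$ has at most $(2n)^nV$ points. Choose $\lceil Vn\log(2n)\rceil$ points of $T$ independently and uniformly. A given point of $E$ is at distance more than $1$ from all of them with probability at most $(2n)^{-n}$. So for some choice there are at most $V$ such points of $E$. Adding them to the chosen points, we get a set $Y\subset T$ with covering radius at most $1+1/n$ and
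\[
\#Y\le V(n\log(2n)+1)+1\le V(n^2+1)+1.
\]

Vanishing to order $m$ at one point amounts to
\[
\binom{m+n-1}{n}\le\frac{(m+n/2)^n}{n!}
\]
linear conditions. The trigonometric polynomials on $T$ with spectrum in $\{|\xi|\le\sigma\}$ form a space of dimension $(1+o(1))\omega_n(\sigma L/2\pi)^n$ as $L\to\infty$. Thus, for large $L$, a nonzero element of this space vanishes to order $m$ on $Y$ as soon as
\begin{equation}\label{count}
\sigma^n>\frac{(2\pi)^n}{n!\,\omega_n^2}\,(n^2+1)(m+n/2)^n.
\end{equation}
By the logarithmic convexity of $\Gamma$,
\[
n!\,\omega_n^2=\frac{\pi^nn!}{\Gamma(n/2+1)^2}\ge\pi^n\binom n{\lfloor n/2\rfloor}\ge\frac{(2\pi)^n}{n+1}.
\]
Since $(n+1)(n^2+1)<2n^3$, condition \eqref{count} holds for $\sigma=(2n^3)^{1/n}(m+n/2)$. It remains to dilate by $\sigma$ and to note that $(1+1/n)^n<3$.
\end{proof}

\subsection{General spectra}
Let $p_K$ be the Minkowski functional of $K$. Suppose that $\eta\ge0$ and that a linear map $A:\R^n\to\R^d$ satisfies
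\begin{equation}\label{dv}
(1+\eta)^{-1}|\xi|\le p_K(A\xi)\le|\xi|,\qquad\xi\in\R^n.
\end{equation}
Set $F(x)=P(A^Tx)$, with $P$ from Proposition~\ref{per}. The second inequality in \eqref{dv} shows that $F\in B_K$. The support function of $A^TK^\circ$ is $p_K(A\xi)$, so the first one shows that $(1+\eta)A^TK^\circ$ contains the unit ball of $\R^n$. Hence $F\not\equiv0$, and, since $Z_m(F)\supset(A^T)^{-1}Z_m(P)$,
\begin{equation}\label{rad}
\delta_K(Z_m(F))<(1+\eta)(6n^3)^{1/n}(m+n/2).
\end{equation}

Take $t<1$ close to $1$ and a nonzero Schwartz function $\varphi$ with spectrum in $(1-t)K$. Then $f(x)=F(tx)\varphi(x)$ is a nonzero element of $PW_K$ vanishing to order $m$ on $t^{-1}Z_m(F)$. Let $\Lambda$ be a maximal $\gamma$-separated subset of the latter set. For small $\gamma$, its covering radius still satisfies the bound \eqref{rad}.

For the Euclidean ball we take $A$ isometric and $\eta=0$, which proves (b). To prove (a), choose $\eta>0$ with $(1+\eta)^3\le1+\varepsilon$, and then $n\ge2$ with $(6n^3)^{1/n}\le1+\eta$. Dvoretzky's theorem \cite{Dv} states that a map satisfying \eqref{dv} exists for every symmetric convex body $K\subset\R^d$ once $d\ge d_0(n,\eta)$. If also $m\ge n/(2\eta)$, the right hand side of \eqref{rad} is at most $(1+\varepsilon)m$. \qed

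\medskip
Corollary~\ref{cor} follows from Theorems~\ref{suff}(a) and \ref{sharp}. For its last inequality, use Theorem~\ref{sharp}(b) with $d=n=\lceil\sqrt{m\log m}\,\rceil$.

\section{Zero divisors and the proof of Theorem~\ref{dens}}\label{s5}

After a dilation we may assume that $h=\pi$. Let
\[
S=\{z\in\C:|\Re z|<\pi/2\},\qquad d\nu(x+iy)=\frac{dx\,dy}{2\pi\cosh^2y}.
\]
The measure $\nu$ is defined on all of $\C$ and is invariant under real translations, and $\nu(S)=1$. When an index $j$ is fixed, $(\zeta,z')$ denotes the point with $j$-th coordinate $\zeta$ and remaining coordinates $z'\in\C^{d-1}$. We disregard the null set of $z'$ for which the function under consideration vanishes identically in $\zeta$.

\begin{lemma}\label{tube}
If $f\not\equiv0$ is holomorphic in $S^d$ and vanishes to order $m$ at $0$, then
\[
m\le\sum_{j=1}^d\int_{S^{d-1}}\ \sum_{\zeta\in S,\ f(\zeta,z')=0}\frac1{\cosh\Im\zeta}\ d\nu^{d-1}(z').
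\]
\end{lemma}

\begin{proof}
The conformal map $w=\tan(z/2)$ takes $S$ onto the unit disc. It takes $\nu$ to the rotation invariant measure $\tilde\nu$ with density $\frac2\pi(1+|w|^2)^{-2}$. If $w_0=\tan(\zeta/2)$, then
\begin{equation}\label{tail}
\tilde\nu\{|w|>|w_0|\}=\frac{1-|w_0|^2}{1+|w_0|^2}=\frac{\cos\Re\zeta}{\cosh\Im\zeta}\le\frac1{\cosh\Im\zeta}.
\end{equation}
Transfer $f$ to the polydisc. For $t\in(-\infty,0)^d$, let $M(t)$ be the mean of $\log|f|$ over the torus $\{|w_i|=e^{t_i},\ 1\le i\le d\}$. This function is finite and convex, and $M(t_1+s,\dots,t_d+s)\le ms+O(1)$ as $s\to-\infty$. Hence $\sum_j\partial_jM\ge m$ wherever $M$ is differentiable, and so almost everywhere.

By Jensen's formula, $\partial_jM(t)$ is the number of zeros in the disc $|w_j|<e^{t_j}$, averaged over the arguments of the other variables. Put $t_i=\log|w_i|$ and integrate against $\tilde\nu^d$. Each zero is then counted with the weight \eqref{tail}.
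\end{proof}

\begin{proposition}\label{uniq}
Let $K$ and $\Lambda$ be as in Theorem~\ref{dens}, with $h=\pi$. If $\bigcap_\lambda N_\lambda\ne\{0\}$, then $D^-(X)\le\pi^{-d}\sum_j\sigma_j$.
\end{proposition}

\begin{proof}
Let $f\in\bigcap_\lambda N_\lambda$, $\|f\|_\infty=1$. After a translation, $f(0)\ne0$. Define
\begin{gather*}
L(x,y)=\|y\|-\log|f(x+iy)|\ge0,\\
L_j(x)=\int_{\R^{d-1}}L(x,(0,y'))\prod_{i\ne j}\frac{dy_i}{2\cosh^2y_i}.
\end{gather*}
We first check that
\begin{equation}\label{err}
\int_{|x|<R}L_j(x)\,dx=o(R^{d+1}),\qquad R\to\infty.
\end{equation}
For $z'\in S^{d-1}$ write $(0,z')=p+iy$, and let $e$ be a Euclidean unit vector. Lemma~\ref{jen}(a), applied to $g(t)=f(p+iy+te)\exp(-\|y\|)$, gives
\[
\int_{|t|\ge1}L(p+te,y)\frac{dt}{t^2}\le\pi(\|e\|+L(p,y)).
\]
The right hand side is $\nu^{d-1}$-integrable over $S^{d-1}$. Indeed, $\|y\|$ is integrable, and $\int_{S^{d-1}}\log|f(0,z')|\,d\nu^{d-1}\ge\log|f(0)|$ by the rotation invariance of $\tilde\nu$. Integrating in $e$ and $z'$, we find that $\int L_j(x)k(x)\,dx<\infty$, where $k(x)$ is the average over $p$ of $|x-p|^{-d-1}\chi_{\{|x-p|\ge1\}}$.

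If $d\ge2$, one coordinate of $p$ runs over an interval of length $\pi>2$, so that $(1+|x|)^{-d-1}\lesssim k(x)$. If $d=1$, this holds for $|x|\ge1$, and $\log|f|$ is locally integrable. In both cases $L_j(x)(1+|x|)^{-d-1}$ is integrable, and \eqref{err} follows by dominated convergence.

Next, let $\ell=\pi\sqrt d$, and for $|\lambda|\le R-\ell$ put
\[
W(\lambda)=\sqrt{(R-\ell)^2-|\lambda|^2}.
\]
The open cubes $Q_\lambda=\lambda+(-\pi/2,\pi/2)^d$ are disjoint. Suppose that $|\lambda|\le R-\ell$ and that $x=\Re(\zeta,z')$ lies in $Q_\lambda$. Set
\[
a=\sqrt{R^2-|x'|^2},\qquad b=\sqrt{R^2-|x|^2}.
\]
Since $|x-\lambda|<\ell/2$, we have $b\ge W(\lambda)$ and $b^2\ge R\ell/2$. With $v=|\Im\zeta|$, inequality \eqref{res} yields
\begin{equation}\label{psi}
\Psi_a(\zeta)\ge\sqrt{b^2+v^2}-v\ge be^{-v/b}\ge(1-o(1))\frac{W(\lambda)}{\cosh v}.
\end{equation}
The last estimate is uniform as $R\to\infty$, because $\inf_{v\ge0}e^{-v/b}\cosh v\to1$ as $b\to\infty$.

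Apply Lemma~\ref{tube} at each $\lambda$ with $|\lambda|\le R-\ell$, multiply by $W(\lambda)$, and sum. For fixed $j$ and $z'$, a zero $\zeta$ is counted for at most one $\lambda$. By \eqref{psi},
\[
(1-o(1))\sum_{|\lambda|\le R-\ell}m_\lambda W(\lambda)\le\sum_j\int_{|x'|<R}\ \sum_{f(\zeta,z')=0}\Psi_a(\zeta)\,d\nu^{d-1}(z').
\]
Use Lemma~\ref{jen}(b) for $g(\zeta)=f(\zeta,z')\exp(-\|(0,y')\|)$, with $\sigma=\sigma_j$. Since $a^2/2=\frac1\pi\int_{-a}^a\sqrt{a^2-t^2}\,dt$, the right hand side is at most
\[
\pi^{-d}\sum_j\Bigl(\sigma_jI(R)+\int_{|x|<R}L_j(x)\,dx\Bigr),\qquad I(R)=\int_{|x|<R}\sqrt{R^2-|x|^2}\,dx.
\]
Integration by parts against $n_X(0,r)$ shows that
\[
\liminf_{R\to\infty}\frac1{I(R)}\sum_{|\lambda|\le R-\ell}m_\lambda W(\lambda)\ge D^-(X).
\]
Since $I(R)=I(1)R^{d+1}$, the proposition follows from \eqref{err}.
\end{proof}

\subsection{Sufficient condition}
We use Beurling's method of weak limits. Choose $D>\pi^{-d}\sum_j\sigma_j$ and $r>0$ such that
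\begin{equation}\label{unif}
n_X(x,r)\ge D\omega_dr^d,\qquad x\in\R^d.
\end{equation}
This inequality persists if the multiplicities are truncated at $\lceil D\omega_dr^d\rceil$, so we may assume that they are bounded.

If $X$ is not sampling, there are translates $X_k$ of $X$ and functions $f_k\in B_K$ with $\|f_k\|_\infty=1$ and $|f_k(0)|\ge1/2$, whose sampled derivatives on $X_k$ tend to $0$ uniformly. Along a subsequence, $f_k$ converges locally uniformly in $\C^d$ to a nonzero $f\in B_K$, and $X_k$ converges locally to a divisor $X'$ with the same separation. Then $f$ vanishes on $X'$, with multiplicities, and $X'$ satisfies \eqref{unif}. Averaging \eqref{unif} over large balls gives $D^-(X')\ge D$. This contradicts Proposition~\ref{uniq}.

\subsection{Sharpness}
Let $N$ be a large integer and $k_j=\lfloor N\sigma_j\rfloor$. The function $\prod_j\sin^{k_j}(x_j/N)$ belongs to $B_K$. Its zeros on $\pi\Z^d$, taken with their orders, form a divisor of density $\pi^{-d}\sum_jk_j/N$. This divisor is not sampling, and its density tends to $\pi^{-d}\sum_j\sigma_j$ as $N\to\infty$. \qed

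\section{Proof of Theorem~\ref{int}}\label{s6}

The weight we need is a several-variable substitute for $\log|\sin z|^2$.

\begin{lemma}\label{psh}
The function $\log(\sin^2|x|+\sinh^2|y|)$ is plurisubharmonic in the tube $\{x+iy\in\C^d:|x|<\pi/2\}$.
\end{lemma}

\begin{proof}
By continuity, it suffices to check the Levi form where $a=|x|>0$ and $b=|y|>0$. Put
\[
s=\sin^2a,\qquad t=\sinh^2b,\qquad p=\frac{\sin2a}{2a},\qquad q=\frac{\sinh2b}{2b}.
\]
Let $H$ be the sum of the real Hessians of $s$ in $x$ and of $t$ in $y$. The first has eigenvalue $2\cos2a$ along $e=x/a$, and $2p$ on $e^\perp$. The second has eigenvalue $2\cosh2b$ along $e'=y/b$, and $2q$ on $(e')^\perp$. In particular, $H\ge2(\cos2a+q)I>0$. The Levi form at $\xi\in\C^d$ is a positive multiple of
\[
(s+t)\,H\xi\cdot\bar\xi-|(e\sin2a-ie'\sinh2b)\cdot\xi|^2.
\]
By the Cauchy--Schwarz inequality, it is nonnegative if
\begin{equation}\label{levi}
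(H^{-1}e\cdot e)\sin^22a+(H^{-1}e'\cdot e')\sinh^22b\le s+t.
\end{equation}

If $e'=\pm e$, the left hand side equals
\[
\frac{\sin^22a+\sinh^22b}{2\cos2a+2\cosh2b}=s+t.
\]
This settles the case $d=1$. For $d\ge2$, restrict $H$ to a plane containing $e$ and $e'$, which is invariant under $H$. After multiplication by the determinant of this restriction, both sides of \eqref{levi} become affine functions of $(e\cdot e')^2$. So it remains to treat $e\perp e'$. In this case \eqref{levi} reads
\[
\frac{2s(1-s)}{1-2s+q}+\frac{2t(1+t)}{1+2t+p}\le s+t,
\]
or, equivalently,
\[
E:=s(q-1)(1+2t+p)-t(1-p)(1-2s+q)\ge0.
\]
We have
\[
p\ge\frac{3-4s}{3-2s},\qquad q\ge\frac{3+4t}{3+2t}.
\]
Indeed, the function $\sin u\,(2+\cos u)-u(1+2\cos u)$ vanishes at $0$, and its derivative $2\sin u\,(u-\sin u)$ is nonnegative on $[0,\pi]$. Its hyperbolic analogue has derivative $2\sinh u\,(\sinh u-u)\ge0$. Take $u=2a$ and $u=2b$, respectively.

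Since $E$ increases with $p$, substituting the lower bound for $p$ gives
\[
E\ge\frac{2s(1-s)}{3-2s}\bigl((q-1)(3+2t)-2t\bigr)\ge0.\qedhere
\]
\end{proof}

\subsection{Sufficient condition}
After a dilation, we may assume that $|\lambda-\lambda'|\ge\pi$ for $\lambda\ne\lambda'$, and that $K$ is a ball of radius $\sigma>k:=m+d-1$. Set
\[
r(x)=\min(\operatorname{dist}(x,\Lambda),\pi/2),\qquad\psi(x+iy)=\log(\sin^2r(x)+\sinh^2|y|),
\]
with the Euclidean distance. Off $\Lambda$, the function $\psi$ is locally $C^{1,1}$. Where $r(x)=\pi/2$, it coincides with the convex function $2\log\cosh|y|$. By Lemma~\ref{psh}, its Levi form is nonnegative almost everywhere. As $\psi\to-\infty$ at the points of $\Lambda$, it is plurisubharmonic in $\C^d$. Moreover, $\psi\le2|y|$, and $e^{\psi(z)}\asymp|z-\lambda|^2$ for $|z-\lambda|<1$.

Fix $\lambda\in\Lambda$ and $|\alpha|<m$, and translate so that $\lambda=0$. Let $\varphi$ be a Schwartz function with spectrum in $\{|\xi|\le\sigma-k\}$ and $\varphi(0)=1$. Let $P$ be the Taylor polynomial of degree $m-1$ of $z^\alpha/(\alpha!\,\varphi(z))$ at $0$. Finally, let $\chi$ be a smooth function supported in $\{|z|<1\}$ and equal to $1$ near $0$. By H\"ormander's theorem \cite[Theorem 4.4.2]{H}, applied with the plurisubharmonic weight $k\psi$, the equation $\bar\partial u=P\bar\partial\chi$ has a solution with
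\[
\int_{\C^d}\frac{|u|^2e^{-k\psi}}{(1+|z|^2)^2}\le\int_{\C^d}|P\bar\partial\chi|^2e^{-k\psi}\lesssim1.
\]
Near each $\lambda'\in\Lambda$, the function $u$ is holomorphic and $|u|^2|z-\lambda'|^{-2(m+d-1)}$ is integrable. Hence $u$ vanishes to order $m$ there.

The function $F=\chi P-u$ is entire, and the mean value inequality gives $|F(z)|\lesssim(1+|z|)^2e^{k|y|}$. By the Paley--Wiener--Schwartz theorem, $F\varphi$ has spectrum in $K$. Translating back, we obtain $f_{\lambda,\alpha}\in PW_K$ such that
\[
|f_{\lambda,\alpha}(x)|\lesssim(1+|x-\lambda|)^{-d-1},\qquad\partial^\beta f_{\lambda,\alpha}(\lambda')=\delta_{\lambda\lambda'}\delta_{\alpha\beta},
\]
for $x\in\R^d$, $\lambda'\in\Lambda$ and $|\beta|<m$. Since $\Lambda$ is separated, Schur's test shows that $\sum v_{\lambda,\alpha}f_{\lambda,\alpha}$ converges in $PW_K$ for every square summable $v$. Its sum solves the interpolation problem.

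\subsection{Sharpness}
Let $\Lambda=\delta\Z\times\{0\}\subset\R\times\R^{d-1}$, and suppose that $\Lambda$ is interpolating of order $m$ for the unit ball. Interpolate the value $1$ at the origin and zero for all the other data, and restrict to the first axis. We get a nonzero function in $B_{[-1,1]}$ vanishing to order $m$ on $\delta\Z\setminus\{0\}$. By Theorem~\ref{dens} with $d=1$, we have $m/\delta\le1/\pi$. \qed

\end{document}
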